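\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bj}{\mathbf j}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Convergence Domain of the\\ Multiscale Loop Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gurau and Rivasseau introduced the multiscale loop vertex expansion (MLVE) for a quartic vector model with propagator $1/p$. They proved that it converges in a disk of diameter one in the coupling $g$, for a slice ratio $M\ge10^8$ and a lowest slice $j_{\min}\ge3$. We determine the radius of convergence of the same series in every direction, up to constants, for all $M\ge2$ and $j_{\min}\ge1$. It is of order $M^{j_{\min}}$ for $|\arg g|\le\pi/2$, of order $M^{j_{\min}-1}$ for $\pi/2<|\arg g|<3\pi/2$, and zero beyond. Once the Fermionic edges are summed, we also find the exact shape of the domain as $M\to\infty$; on the real axis it ends at $(3+o(1))M^{j_{\min}}$. In particular, with $M$ large enough the MLVE constructs the model without infrared cutoff at any coupling with $\re g\ge0$. The free energy is analytic in no wider sector.
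\end{abstract}

\section{Introduction}

The loop vertex expansion (LVE) \cite{Riv07} writes the free energy of a Bosonic theory as a convergent sum over trees, by means of an intermediate field and of the forest formula \cite{BK,AR1}. Gurau and Rivasseau \cite{GR} adapted it to theories which need renormalization. Their multiscale expansion (MLVE) is indexed by trees with two kinds of edges, Bosonic and Fermionic. They tested it on a vector model with the power counting of $\phi^4_2$, for which they obtained convergence in the Borel disk $\re (1/g)>1$.

The MLVE has since been applied to $\phi^4_2$ \cite{RW}, to tensor field theories \cite{DR,Lah,RVT}, to other vector models \cite{ELT} and to cumulants \cite{Riv22,Riv26}. These works give sufficient conditions for convergence at weak coupling, typically in a small cardioid. More is known in the absence of renormalization. For vector models in dimension zero, a rotation of the intermediate field carries the LVE up to $|\arg g|<3\pi/2$ \cite{GRS,GK,BGKL}. For the quartic matrix model, Sazonov \cite{Saz} proposed to reach large couplings by letting the reference Gaussian measure depend on $g$; see also \cite{RivVar}. We know of no earlier result which takes the MLVE to strong coupling, or which locates the point where it starts to diverge.

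In this paper we do both for the model and the series of \cite{GR}. The lowest mode of the model is $m=M^{j_{\min}-1}$, and power counting suggests convergence for $|g|$ of order $m$. This is the right answer for $\pi/2<|\arg g|<3\pi/2$. In the closed right half plane the series converges $M$ times further, so that the lowest slice may be as strongly coupled as one likes. The activity of that slice is then at a distance of order $\epsilon=\sqrt{m/2|g|}$ from the value $-1$, at which the series diverges. We show that every Bosonic block containing this slice gains a factor $\epsilon$, and that the Fermionic edges lose only one factor $1/\epsilon$ per block. The second fact needs a finer estimate of the Grassmann integrals than the bound by $1$ used in \cite{GR}.

Section 2 recalls the model and the expansion and states the results. Convergence is proved in section 3. Section 4 proves divergence and computes the limit shape. The appendices gather the standard facts we need on Mayer series, log-concave densities and Borel summation.

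\section{The Model}

Let $\phi_p$, $p\ge1$, be independent complex Gaussian variables with $\E|\phi_p|^2=1/p$. Fix integers $M\ge2$ and $j_{\max}\ge j_{\min}\ge1$, and set $m=M^{j_{\min}-1}$. We number the slices from the lowest one, so our slice $j$ is the slice $j_{\min}+j$ of \cite{GR}:
\[
I_j=[mM^j,\,mM^{j+1}-1],\qquad \xi_j=\sum_{p\in I_j}\Bigl(|\phi_p|^2-\frac1p\Bigr),\qquad \cS=\{0,\dots,j_{\max}-j_{\min}\}.
\]
The coupling is $g=\lambda^2=re^{i\theta}$, with $\lambda=\sqrt r\,e^{i\theta/2}$. For a set $Q$ of slices put $\xi_Q=\sum_{j\in Q}\xi_j$ and
\[
Z_Q=\E\,e^{-\frac g2\xi_Q^2}=\int d\nu(\sigma)\prod_{j\in Q}f_j(\lambda\sigma),\qquad
f_j(t)=\E\,e^{it\xi_j}=\prod_{p\in I_j}\frac{e^{-it/p}}{1-it/p},
\]
where $d\nu$ is the standard Gaussian measure and the formulas are meant for $\lambda>0$. The renormalized partition function is $Z_\cS$. Its ultraviolet limit $Z_\infty$ corresponds to the sum $\xi_\infty$ of all the $\xi_j$, which converges in $L^2$. We abbreviate $Z_{\{j\}}$ to $Z_j$ and $Z_{\{0,1\}}$ to $Z_{01}$. The vertex of the MLVE is $W_j(\sigma)=f_j(\lambda\sigma)-1$.

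A two level tree $\cJ=(\cF_B,\cF_F)$ is a spanning tree on $\{1,\dots,n\}$ whose edges are divided into a Bosonic forest and a Fermionic forest. The components $\cB$ of $\cF_B$ are called blocks. Each vertex $a$ carries a slice $j_a$ and each edge $\ell$ a parameter $w_\ell\in[0,1]$. After evaluation of the Grassmann integral as in \cite[section 3.2]{GR}, the MLVE reads
\begin{equation}\label{mlve}
\log Z_\cS=\sum_{n\ge1}\frac1{n!}\sum_{\cJ}\ \sum_{\bj\in\cS^n}G(\cJ,\bj)\prod_{\cB}A(\cT_\cB).
\end{equation}
Its terms are as follows.
\begin{itemize}
\item Only assignments $\bj$ with distinct slices inside each block contribute. A block is thus a set $P$ of slices together with a Bosonic tree $\cT$ on $P$. We call it \emph{large} if $|P|\ge2$, and a \emph{singleton} otherwise.
\item Let $d_a$ be the degree of $a$ in $\cT$. Let $X_{ab}(w)$ be the smallest $w_\ell$ on the path from $a$ to $b$, with $X_{aa}=1$. The matrix $X$ is positive semidefinite and, with $d\nu_X$ the Gaussian measure of covariance $X$,
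\begin{equation}\label{A}
A(\cT)=\int dw\int d\nu_{X(w)}(\sigma)\prod_{a\in P}W_a^{(d_a)}(\sigma_a).
\end{equation}
\item Let $\bY_{ab}(w)$ be $\delta_{j_aj_b}$ times the smallest $w_\ell$ among the Fermionic edges of the path from $a$ to $b$ in $\cJ$, an empty minimum being $1$. Then
\begin{equation}\label{G}
G(\cJ,\bj)=\int dw\ \Bigl[\prod_{(a,b)\in\cF_F}\delta_{j_aj_b}\Bigl(\frac{\partial}{\partial\bY_{ab}}+\frac{\partial}{\partial\bY_{ba}}\Bigr)\det\bY\Bigr]_{\bY=\bY(w)}.
\end{equation}
\end{itemize}
The amplitudes continue analytically from $\lambda>0$ to $|\theta|<3\pi/2$ (see subsection \ref{sec:rot}).

We say that \eqref{mlve} \emph{converges} if the sum of the moduli of its terms, over $n$, $\cJ$ and $\bj$, is bounded uniformly in $j_{\max}$. Otherwise it \emph{diverges}. The \emph{Mayer form} of \eqref{mlve} is the series obtained by performing the finite sum over $\cF_F$, at fixed $\cF_B$ and $\bj$, before taking moduli. It converges whenever \eqref{mlve} does.

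The main theorem of \cite{GR} asserts convergence for $r<\cos\theta$, $|\theta|<\pi/2$, when $M\ge10^8$ and $j_{\min}\ge3$. The authors point out that these two conditions are not optimal. We prove the following, for all $M\ge2$ and $j_{\min}\ge1$.

\begin{theorem}\label{thm:conv}
The series \eqref{mlve} converges in each of the domains
\begin{enumerate}
\item[(i)] $|\theta|\le\pi/2$ and $r\le10^{-5}M^{j_{\min}}$;
\item[(ii)] $|\theta|<3\pi/2$ and $r\le10^{-5}M^{j_{\min}-1}\cos^3(\theta/3)$.
\end{enumerate}
Its sum is a logarithm of $Z_\cS$. This sum and its limit as $j_{\max}\to\infty$ are analytic in the interior of these domains.
\end{theorem}

For the parameters of \cite{GR}, domain (i) contains the half disk of radius $10^{19}$. Neither the powers of $M$ nor the angles can be improved:

\begin{theorem}\label{thm:div}
The Mayer form, and therefore the series \eqref{mlve}, diverges
\begin{enumerate}
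\item[(i)] for $|\theta|\le\pi/2$ and $r\ge10^6M^{j_{\min}}$;
\item[(ii)] for $\pi/2<|\theta|<3\pi/2$ and $r\ge C(\theta)M^{j_{\min}-1}$, where $C(\theta)$ depends only on $\theta$;
\item[(iii)] for $3\pi/2\le|\theta|\le2\pi$ and some arbitrarily small values of $r$.
\end{enumerate}
\end{theorem}

In case (iii) the divergence comes from the terms built on $A(\{0\})=Z_0-1$ alone, and this amplitude continues to all $\lambda\ne0$. For large $M$ the boundary can be located exactly. For $u\neq0$ with $|\arg u|\le\pi/2$ define
\[
\beta(u)=\bigl|1-(1+u)^{-1/2}\bigr|<1,\qquad F(u)=\frac{\beta(u)}{(1-\beta(u))\cos(\frac12\arg u)}.
\]

\begin{theorem}\label{thm:shape}
Let $g=uM^{j_{\min}}$. For $M$ large enough, depending only on $u$, the Mayer form converges if $F(u)<1$ and diverges if $F(u)>1$. If $F(u)<1/20$, the series \eqref{mlve} itself converges.
\end{theorem}

For $u>0$ one has $F(u)=\sqrt{1+u}-1$, so the threshold of the Mayer form is $u=3$. Finally, for $j_{\min}=1$ no mode is removed and $Z_\infty$ does not depend on $M$, which is then a free parameter of the expansion.

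\begin{cor}\label{cor}
Let $j_{\min}=1$. For every $g$ with $\re g\ge0$ and every $M\ge\max(2,10^5|g|)$, the MLVE converges to a logarithm of $Z_\infty(g)$. The free energy $\log Z_\infty$ is the Borel sum of its perturbative series in the whole half plane $\re g>0$. On the other hand $Z_\infty$ has infinitely many zeros in every sector $|\theta|<\theta_1$ with $\theta_1>\pi/2$.
\end{cor}

\section{Proof of Theorem \ref{thm:conv}}

For a finite set $P$ of slices let
\[
z_P=\sum_{\cT\text{ tree on }P}|A(\cT)|,\qquad z_j=z_{\{j\}}=|1-Z_j|.
\]
Subsections \ref{sec:grass} and \ref{sec:sum} reduce convergence to a condition on these numbers. Subsection \ref{sec:bos} estimates them for $\re g\ge0$. Part (i) of the theorem is proved in subsection \ref{sec:final} and part (ii) in subsection \ref{sec:rot}.

\subsection{The Grassmann integral}\label{sec:grass}

Expand the product in \eqref{G}, and read $\partial/\partial\bY_{ab}$ as an edge oriented from $a$ to $b$. A determinant is linear in each row and in each column. Hence, in a nonzero term, every vertex has at most one outgoing and one incoming edge. The oriented forest $\cF_F$ is then a disjoint union of directed paths, each within a single slice. We call these paths \emph{chains}, and count an isolated vertex as a chain. If the chain $\alpha$ starts at $s_\alpha$ and ends at $t_\alpha$, the integrand is $\pm\det(\bY_{t_\alpha s_{\alpha'}})_{\alpha,\alpha'}$.

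Suppose that $\cJ$ has a large block. Since $\cJ$ is connected, every chain meets one. The \emph{tail} of an end $e$ of a chain is the part of the chain between $e$ and the nearest vertex of a large block. A tail with $L\ge0$ edges contains $L$ singletons, and different tails share no edge. Let $\mu(e)$ be the smallest $w_\ell$ on the tail, with $\mu(e)=1$ if $L=0$.

\begin{lemma}\label{lem:gram}
If $\cJ$ has a large block, then $|\det(\bY_{t_\alpha s_{\alpha'}})|\le\prod_\alpha\sqrt{\mu(s_\alpha)\mu(t_\alpha)}$.
\end{lemma}

\begin{proof}
We truncate the Gram representation of interpolated matrices used in \cite{AR2}. For $x\in[0,1]$ let $C_x(a)$ be the component of $a$ in $\cJ$ after deletion of the Fermionic edges with $w_\ell\le x$. Take orthonormal vectors $\mathbf e_{C,j}$, and set $\mathbf u_a(x)=\mathbf e_{C_x(a),j_a}$. Then
\[
\bY_{ab}=\int_0^1\langle\mathbf u_a(x),\mathbf u_b(x)\rangle\,dx,
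\]
and the integrand is the indicator of $x<\bY_{ab}$.

The singletons in the tail of $t_\alpha$ all have an incoming edge, so $s_{\alpha'}$ is not one of them. The path from $t_\alpha$ to $s_{\alpha'}$ therefore contains this whole tail, and $\bY_{t_\alpha s_{\alpha'}}\le\mu(t_\alpha)$. In the same way $\bY_{t_\alpha s_{\alpha'}}\le\mu(s_{\alpha'})$. So the entries of the minor do not change if, for each end $e$, we set $\mathbf u_e(x)=0$ for $x>\mu(e)$. The truncated vector has squared norm $\mu(e)$, and Gram's inequality concludes.
\end{proof}

\subsection{Summing over two level trees}\label{sec:sum}

\begin{prop}\label{prop:crit}
Assume that $z_j<1$ for all $j$, that $\sum_jz_j<\infty$, and that
\begin{equation}\label{crit}
\Delta:=\sum_{|P|\ge2}z_P\prod_{j\in P}\frac4{1-z_j}\le\frac45.
\end{equation}
Then \eqref{mlve} converges, and the sum of the moduli of its terms is at most $\sum_j|\log(1-z_j)|+\Delta$.
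\end{prop}

\begin{proof}
A tree without large block is a single chain. With $n$ vertices there are $n!$ oriented chains, and the minor has modulus $\min_\ell w_\ell$, whose integral is $1/n$. These trees contribute $\sum_{j,n}z_j^n/n=\sum_j|\log(1-z_j)|$.

For the other trees we use lemma \ref{lem:gram} and integrate over the Fermionic parameters. A tail with $L$ edges gives $\int\sqrt{\min w_\ell}\,dw=\int_0^1(1-x^2)^Ldx$. The sum over the tails in a slice of activity $z$ is thus
\[
s(z)=\sum_{L\ge0}z^L\int_0^1(1-x^2)^Ldx=\frac{\arcsin\sqrt z}{\sqrt{z(1-z)}}\le\frac{\pi}{2\sqrt{1-z}}.
\]

Choose a large block as root, which only overcounts. The slices in a block are distinct and the chains are oriented, so the rooted structure has no automorphism. Its $n!$ labellings cancel the factor $1/n!$.

From each vertex of the root start two half chains, one forwards and one backwards. A half chain is a sequence of zero or more steps followed by a tail. A step consists of any number of singletons followed by a vertex of a new large block. Each of the other vertices of that block starts two half chains in turn.

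Let $h_j^{(k)}$ be the total weight carried by the two half chains of a vertex of slice $j$, when at most $k$ generations of large blocks are allowed. Then $h^{(0)}_j=s(z_j)^2$ and
\[
h_j^{(k+1)}=\frac{s(z_j)^2}{(1-y_j^{(k)})^2},\qquad
y_j^{(k)}=\frac1{1-z_j}\sum_{P\ni j,\ |P|\ge2}z_P\prod_{i\in P\setminus\{j\}}h_i^{(k)}.
\]
If $h_i^{(k)}\le4/(1-z_i)$ for all $i$, then $y_j^{(k)}\le\Delta/4\le1/5$. Since $\frac{\pi^2}4\cdot\frac{25}{16}<4$, the same bound holds for $h^{(k+1)}_j$, hence for all $k$. The sum over the root block is then at most $\Delta$.
\end{proof}

\subsection{The Bosonic integral}\label{sec:bos}

In this subsection $\re g\ge0$. For $|P|\ge2$, inserting $f_j(t)=\E e^{it\xi_j}$ in \eqref{A} gives
\begin{equation}\label{field}
A(\cT)=\int dw\ \E\Bigl[\prod_{a\in P}(i\lambda\xi_a)^{d_a}\,e^{-\frac g2\sum_{a,b}X_{ab}\xi_a\xi_b}\Bigr],
\end{equation}
first for $\lambda>0$ and then by continuation. For two slices the integrand is a derivative in $w$, and
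\begin{equation}\label{pair}
z_{\{a,b\}}=|Z_{\{a,b\}}-Z_aZ_b|.
\end{equation}
Let $v_Q=\E\xi_Q^2$, which is the sum of $p^{-2}$ over the modes of $Q$. We shall use
\begin{equation}\label{var}
v_j\ge\frac1{2mM^j},\qquad v_Q\le\frac2{mM^{\min Q}},\qquad \eta_j:=\Bigl(\frac{2r}{mM^j}\Bigr)^{1/2}.
\end{equation}

The cumulant of order $k\ge2$ of $\xi_Q$ is $(k-1)!\sum p^{-k}\le(k-1)!\,v_Q^{k/2}$. So $\E\xi_Q^d$ is at most $v_Q^{d/2}$ times the number of derangements of $d$ objects, which is at most $d!/2$. Using the Cauchy--Schwarz inequality for odd $d$, we get
\begin{equation}\label{mom}
\E|\xi_Q|^d\le d!\,v_Q^{d/2},\qquad\text{hence}\qquad \E|\lambda\xi_j|^d\le d!\,\eta_j^d.
\end{equation}

\begin{lemma}\label{lem:basic}
We have $z_j\le\eta_j^2/2$ and, for $|P|=q\ge2$,
\[
z_P\le(q-2)!\,(7\eta_{\min P})^{q-2}\prod_{a\in P}\eta_a.
\]
\end{lemma}

\begin{proof}
The first bound follows from $|1-e^{-x}|\le|x|$ for $\re x\ge0$. By \eqref{field} and \eqref{mom},
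\begin{equation}\label{treebound}
|A(\cT)|\le\prod_{a\in P}d_a!\,\eta_a^{d_a}.
\end{equation}
As $d_a\ge1$ and $\sum d_a=2q-2$, we have $\prod\eta_a^{d_a}\le\eta_{\min P}^{q-2}\prod\eta_a$. Cayley's formula gives $\sum_\cT\prod d_a!=(q-2)!\binom{3q-3}{q-2}$. The binomial coefficient equals $1$ for $q=2$ and grows by a factor smaller than $7$ at each step.
\end{proof}

This lemma is not enough for the lowest slice when $\eta_0$ is large. We first bound from below the distance of $|1-Z_\infty|$ to $1$. Let $\kappa(x)=\int_0^1e^{-xs^2}ds$. For $\re x\ge0$, $x\ne0$,
\begin{equation}\label{fresnel}
\Bigl|\kappa(x)-\frac{\sqrt\pi}{2\sqrt x}\Bigr|=\Bigl|\frac{e^{-x}}{2x}\int_0^\infty\frac{e^{-y}\,dy}{\sqrt{1+y/x}}\Bigr|\le\frac1{2|x|}.
\end{equation}

\begin{lemma}\label{lem:inf}
For $\re g\ge0$ we have $|1-Z_\infty|\le1-\frac17\bigl(\frac14+\frac32\eta_0^2\bigr)^{-1/2}$.
\end{lemma}

\begin{proof}
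We first show that
\begin{equation}\label{kappa}
|1-\kappa(x)|\le1-\tfrac17\bigl(\tfrac14+|x|\bigr)^{-1/2}\qquad(\re x\ge0).
\end{equation}
For $|x|\le2.7$ use $|1-\kappa(x)|\le|x|/3$. The function $(1-t/3)\sqrt{1/4+t}$ is log-concave and exceeds $1/7$ at $t=0$ and at $t=2.7$, hence in between. For $|x|\ge2.7$ put $a=\sqrt\pi/(2\sqrt{|x|})<0.54$. Since $|\arg\sqrt x|\le\pi/4$, \eqref{fresnel} gives
\[
|1-\kappa(x)|\le\sqrt{1-\sqrt2\,a+a^2}+2a^2/\pi.
\]
The right hand side is convex in $a$, equals $1$ at $a=0$, and is below $0.9123$ at $a=0.54$. It is therefore at most $1-0.162\,a\le1-1/(7\sqrt{|x|})$. This proves \eqref{kappa}.

Put $c=\exp(\Gamma'(m)/\Gamma(m))$, so that $m-\frac12<c<m$. The Weierstrass product gives $\E e^{-s\xi_\infty}=c^{-s}\Gamma(m+s)/\Gamma(m)$. Hence the density $\rho$ of $\xi_\infty$ is proportional to $\exp(-mx-ce^{-x})$. The density $\rho(x)+\rho(-x)$ of $|\xi_\infty|$ has derivative
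\[
-(m-ce^{-x})\rho(x)+(m-ce^x)\rho(-x),\qquad x>0.
\]
This is negative if $ce^x\ge m$. It is also negative otherwise, because then
\[
\log\frac{m-ce^{-x}}{m-ce^x}\ge\frac{2c\sinh x}{m-c\cosh x}\ge2x>2mx-2c\sinh x=\log\frac{\rho(-x)}{\rho(x)}.
\]

A decreasing density on $(0,\infty)$ is a mixture of uniform laws on intervals $[0,U]$ (Khinchin's representation). Thus $Z_\infty=\E\kappa(gU^2/2)$, with $\E U^2=3\E\xi_\infty^2\le6/m$. Apply \eqref{kappa} and Jensen's inequality.
\end{proof}

Next we use the decay of the functions $f_j$. For $\lambda>0$ the change of variable $t=\lambda\sigma$ gives
\begin{equation}\label{fourier}
Z_Q=\frac1{\lambda\sqrt{2\pi}}\int_{\mathbb R}e^{-t^2/2g}f_Q(t)\,dt,\qquad f_Q=\prod_{j\in Q}f_j.
\end{equation}
When $f_Q$ is integrable this extends to $\re g\ge0$, $g\neq0$, where $|e^{-t^2/2g}|\le1$. Now $|f_Q(t)|^{-2}=\prod_p(1+t^2/p^2)$, and $\sum p^{-2}\ge1/(12m)$ on each of the five intervals
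\[
[m,2m),\quad[2m,3m),\quad[3m,4m),\quad[4m,6m),\quad[6m,12m).
\]
Therefore
\begin{equation}\label{decay}
|f_Q(\sqrt m\,\tau)|\le
\begin{cases}
(1+\tau^2/12)^{-3/2}&\text{if the modes of $Q$ include }[m,4m),\\
(1+\tau^2/12)^{-5/2}&\text{if they include }[m,12m).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:low}
Let $M\ge10^4$ and $\epsilon:=1/\eta_0\le1$. Let $Q\subset\{1,2,\dots\}$ be nonempty. Then
\begin{enumerate}
\item[(a)] $|Z_0|\le3\epsilon$ and $|Z_{\{0\}\cup Q}-Z_0|\le16\epsilon M^{-\min Q}$;
\item[(b)] $1-z_0\ge\epsilon/10$;
\item[(c)] $z_{\{0,a\}}\le18\epsilon\eta_a^2$ for $a\ge1$;
\item[(d)] $z_{\{0\}\cup Q}\le3\epsilon\,(k+1)^{k-1}(15+27\eta_1)^k\prod_{a\in Q}\eta_a$ if $|Q|=k\in\{2,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l=0,1,2,3$ the integrals $\pi^{-1/2}\int|\tau|^l(1+\tau^2/12)^{-5/2}d\tau$ are Beta integrals, bounded respectively by
\begin{equation}\label{beta}
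2.61,\qquad4.52,\qquad15.7,\qquad109.
\end{equation}
With $t=\sqrt m\,\tau$ we have $dt/(|\lambda|\sqrt{2\pi})=\epsilon\,d\tau/\sqrt\pi$ and $|t/\lambda|=\sqrt2\,\epsilon|\tau|$. Also $|f_Q(t)-1|\le v_Qt^2/2\le\tau^2M^{-\min Q}$. Part (a) now follows from \eqref{fourier} and \eqref{decay}.

By lemma \ref{lem:inf} and part (a), $1-z_0\ge\epsilon/(7\sqrt{7/4})-16\epsilon/M$, which gives (b). By \eqref{pair}, $z_{\{0,a\}}\le|Z_{\{0,a\}}-Z_0|+|Z_0|z_a$. Since $M^{-a}\le\eta_a^2$, this gives (c).

For (d), let $y$ be real and let $\mathrm{He}_l$ be the Hermite polynomials $1$, $x$, $x^2-1$, $x^3-3x$. As in \eqref{fourier},
\[
K_l(y):=\E\Bigl[\bigl(\lambda(\xi_0+y)\bigr)^le^{-\frac g2(\xi_0+y)^2}\Bigr]
=\frac{(-i)^l}{\lambda\sqrt{2\pi}}\int e^{-t^2/2g}\,\mathrm{He}_l(t/\lambda)\,f_0(t)e^{ity}dt.
\]
By \eqref{beta}, $|K_l|/\epsilon$ is at most $2.61$, $6.4$, $35$, $330$ for $l=0,1,2,3$. So $|K_l|\le3\epsilon\,5^l$. Writing $\xi_0=(\xi_0+y)-y$, we get for $d\le3$
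\begin{equation}\label{gain}
\Bigl|\E\Bigl[(\lambda\xi_0)^de^{-\frac g2(\xi_0+y)^2}\Bigr]\Bigr|\le3\epsilon\,(5+|\lambda y|)^d.
\end{equation}

In \eqref{field} complete the square in $\xi_0$. The quadratic form is $(\xi_0+y)^2$, with $y=\sum_{a\in Q}X_{0a}\xi_a$, plus a nonnegative form in the other variables. Integrating first over $\xi_0$, with $d_0\le k\le3$, we obtain
\[
|A(\cT)|\le3\epsilon\ \E\Bigl[\Bigl(5+\sum_{a\in Q}|\lambda\xi_a|\Bigr)^{d_0}\prod_{a\in Q}|\lambda\xi_a|^{d_a}\Bigr].
\]
This product has $2k\le6$ factors, and $\|\lambda\xi_a\|_{L^6}\le3\eta_a$ by \eqref{mom}. H\"older's inequality gives $|A(\cT)|\le3\epsilon(5+9\eta_1)^k\prod_{a\in Q}3\eta_a$. There are $(k+1)^{k-1}$ trees.
\end{proof}

\subsection{The final bound}\label{sec:final}

In domain (i) we have $\eta:=\eta_1\le1/200$. Put $E=\sum_{j\ge1}\eta_j\le3.42\,\eta$. For $j\ge1$, lemma \ref{lem:basic} gives $4/(1-z_j)\le5$. The sum of $\prod_{a\in Q}\eta_a$ over the subsets $Q\subset\{1,2,\dots\}$ of size $k$ is
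\begin{equation}\label{ek}
e_k=\eta^kM^{-k(k-1)/4}\prod_{i=1}^k(1-M^{-i/2})^{-1}\le\frac{E^k}{k!}.
\end{equation}
We check \eqref{crit}. The sets which avoid the slice $0$ contribute at most
\begin{equation}\label{avoid}
\sum_{q\ge2}\frac{(7\eta)^{q-2}(5E)^q}{q(q-1)}\le\frac{(5E)^2}{2(1-35\eta E)}\le0.01.
\end{equation}
There remain the sets $\{0\}\cup Q$ with $|Q|=k\ge1$.

\medskip\noindent\emph{Case $\eta_0\le1$.} Here $z_0\le1/2$, and $\eta_0E=\eta(\eta_0+E)\le0.0051$. By lemma \ref{lem:basic} the contribution is at most
\[
8\sum_{k\ge1}\frac{7^{k-1}(5\eta_0E)^k}k=\frac87\,|\log(1-35\eta_0E)|\le\frac14.
\]

\medskip\noindent\emph{Case $\eta_0>1$.} Here $M^{-1/2}=\eta\epsilon\le1/200$, so lemma \ref{lem:low} applies. We have $4/(1-z_0)\le40/\epsilon$ and $e_k\le1.01\,\eta^{k(k+1)/2}\epsilon^{k(k-1)/2}$. By parts (c) and (d) of that lemma, the sets with $k=1$ and with $k\in\{2,3\}$ contribute respectively at most
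\[
3600\sum_{a\ge1}\eta_a^2\le0.1,\qquad
122\sum_{k=2}^3(k+1)^{k-1}80^k\,\eta^{k(k+1)/2}\le0.3.
\]
For $k\ge4$ we go back to lemma \ref{lem:basic}. The total power of $\epsilon$ is $k(k-3)/2-1\ge1$, so these sets contribute at most
\[
\sum_{k\ge4}\frac{40}\epsilon\,5^k(k-1)!\,7^{k-1}\epsilon^{-k}e_k\le6\sum_{k\ge4}\bigl(35k\,\eta^{(k+1)/2}\bigr)^k\le0.001.
\]

In both cases $\Delta<1/2$, and proposition \ref{prop:crit} proves convergence. The sum is a logarithm of $Z_\cS$ by lemma \ref{lem:mayer}. Our bound on the sum of the moduli is locally uniform in $g$, so analyticity follows from Vitali's theorem. This proves part (i).

\subsection{Beyond the half plane}\label{sec:rot}

We rotate the intermediate field, as is done for the ordinary LVE in \cite{GRS,GK,BGKL}. Let $q=|P|$ and write $\sigma=\sqrt X\omega$ in \eqref{A}, with $\omega\in\mathbb R^q$. For $|\alpha|<\pi/4$ and $|\theta/2-\alpha|<\pi/2$ consider
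\begin{equation}\label{rot}
A(\cT)=\int dw\ e^{-iq\alpha}\int\frac{d\omega}{(2\pi)^{q/2}}\,e^{-\frac12e^{-2i\alpha}|\omega|^2}\prod_{a\in P}W_a^{(d_a)}\bigl(e^{-i\alpha}(\sqrt X\omega)_a\bigr).
\end{equation}
The poles of $f_a$ are imaginary. In closed sectors which avoid the imaginary axis, $f_a$ and its derivatives grow at most exponentially. So \eqref{rot} is analytic in $\lambda$. It is also analytic in the factor $e^{-i\alpha}$, and invariant under positive rescalings of that factor. Hence it does not depend on $\alpha$, and it continues $A(\cT)$ to $|\theta|<3\pi/2$. The same rotation continues $Z_\cS$.

Take $\alpha=\theta/6$ and $\delta=\cos(\theta/3)$. The Gaussian weight has modulus $e^{-\delta|\omega|^2/2}$. The function $f_a$ is evaluated at a point $t\in e^{i\theta/3}\mathbb R$ with $|t|\le\sqrt r\,|\omega|$, since the rows of $\sqrt X$ are unit vectors. On this line $|1-ist/p|\ge\delta$ for real $s$, and
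\begin{equation}\label{logf}
\log f_a(t)=-\sum_{p\in I_a}\frac{t^2}{p^2}\int_0^1\frac{s\,ds}{1-ist/p}.
\end{equation}
Put $\bar v=\eta_a^2/r$, so that $v_a\le\bar v$ and $p\ge\bar v^{-1/2}$ on $I_a$. If $t$ is shifted by a complex $h$ with $|h|\le\delta/(2\sqrt{\bar v})$, the denominators in \eqref{logf} keep a modulus at least $\delta/2$. Thus $|\log f_a(t+h)|\le2\bar v|t|^2/\delta+1/2$. For $d\ge1$, Cauchy's estimate bounds the factor $W_a^{(d)}$ in \eqref{rot} by
\[
d!\,(2\eta_a/\delta)^d\exp\bigl(\tfrac12+2\eta_a^2|\omega|^2/\delta\bigr).
\]

In domain (ii) we have $\sum_a\eta_a^2\le2\eta_0^2\le\delta^2/8$, so the integral over $\omega$ costs at most $(2/\delta)^{q/2}$. As $2\sqrt{2e}<5$, the bound \eqref{treebound} holds with $\tilde\eta_a=5\delta^{-3/2}\eta_a$ in place of $\eta_a$. For a singleton, \eqref{logf} gives $|f_j(t)-1|\le e^{\eta_j^2\omega^2/2\delta}-1$, whence
\[
z_j\le(\delta-\eta_j^2/\delta)^{-1/2}-\delta^{-1/2}\le\eta_j^2\delta^{-5/2}\le\tilde\eta_j^2/2.
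\]
So lemma \ref{lem:basic} holds for the $\tilde\eta_j$. Now $\tilde\eta_0\le1/40$ and $\tilde E=\sum_{j\ge0}\tilde\eta_j\le0.086$. The computation \eqref{avoid}, applied to all the slices, gives
\[
\Delta\le\frac{(5\tilde E)^2}{2(1-35\tilde\eta_0\tilde E)}<\frac15.
\]
We conclude as in part (i). Theorem \ref{thm:conv} is proved.

\section{Proof of Theorems \ref{thm:div} and \ref{thm:shape}}

By lemma \ref{lem:mayer}, applied to one and to two slices, the Mayer form can converge only if
\begin{equation}\label{nec}
z_0<1,\qquad z_1<1,\qquad z_{\{0,1\}}<(1-z_0)(1-z_1).
\end{equation}
The third condition fails at large coupling in the right half plane, and the first one fails outside it.

\subsection{Divergence in the half plane}

Let $\re g\ge0$. Since $1-z_j\le|Z_j|$, \eqref{nec} and \eqref{pair} imply
\begin{equation}\label{nec2}
|Z_{01}|<2|Z_0||Z_1|.
\end{equation}

Let $\rho_Q$ be the density of $\xi_Q$. It is log-concave, so its superlevel sets are intervals. By \eqref{fresnel},
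\[
\Bigl|\int_0^be^{-gx^2/2}dx\Bigr|\le\min\Bigl(b,\ \sqrt{\frac\pi{2r}}+\frac1{rb}\Bigr)\le\frac2{\sqrt r}\qquad(b>0).
\]
Integrating over the levels and using \eqref{LV}, we find $|Z_j|\le4\sup\rho_j/\sqrt r\le4/\sqrt{rv_j}$. By \eqref{var}, the right hand side of \eqref{nec2} is at most $64\,m\sqrt M/r$.

Suppose that the modes of $Q$ include $[m,4m)$. In \eqref{fourier} use $|e^{-t^2/2g}-1|\le|t|/\sqrt r$, then \eqref{decay} and $\int|\tau|(1+\tau^2/12)^{-3/2}d\tau=24$. Together with \eqref{LV} this gives
\begin{equation}\label{dens}
\bigl|\lambda Z_Q-\sqrt{2\pi}\,\rho_Q(0)\bigr|\le\frac{10\,m}{\sqrt r},\qquad\sqrt{2\pi}\,\rho_Q(0)\ge\frac{\sqrt m}5.
\end{equation}
This applies to $Q=\{0,1\}$ for every $M\ge2$. So \eqref{nec2} forces $1/5<74\sqrt{mM/r}$, hence $r<10^6mM$. This proves theorem \ref{thm:div}(i).

\subsection{The limit shape}

Fix $u$, put $g=umM$, and let $M\to\infty$. All estimates are uniform in $m$, and the constants depend on $u$. Now $\eta_1=\sqrt{2|u|}$ is fixed and $\epsilon=(2|u|M)^{-1/2}\to0$.

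By \eqref{dens} and lemma \ref{lem:low}(a), $|Z_0|$ is of exact order $\epsilon$ and $\arg Z_0\to-\theta/2$. Hence $1-z_0=|Z_0|(\cos(\theta/2)+o(1))$. The variance of $\sqrt{mM}\,\xi_1$ tends to $1$ and its higher cumulants tend to $0$. Hence $Z_1\to(1+u)^{-1/2}$ and $z_1\to\beta(u)$. By lemma \ref{lem:low}(a), $z_{\{0,1\}}=|Z_0|z_1+O(\epsilon/M)$. Setting $\hat z_P=z_P\prod_{j\in P}(1-z_j)^{-1}$, we conclude that
\[
\hat z_{\{0,1\}}\longrightarrow F(u).
\]
If $F(u)>1$, condition \eqref{nec} fails for large $M$.

Let $\Delta'$ be the part of $\Delta$ coming from the sets $P\ne\{0,1\}$. We have $4/(1-z_0)\le CM^{1/2}$ and $4/(1-z_j)\le C$ for $j\ge1$, while $e_k\le C^kM^{-k(k-1)/4}$ by \eqref{ek}. Lemmas \ref{lem:basic} and \ref{lem:low} then bound the contributions to $\Delta'$ as follows.
\begin{itemize}
\item The sets $\{0,a\}$ with $a\ge2$ give $O(M^{-1})$.
\item The sets $\{0\}\cup Q$ with $|Q|\in\{2,3\}$ give $O(M^{-1/2})$.
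\item Those with $|Q|=k\ge4$ give $C^kk!\,M^{(k+1)/2-k(k-1)/4}\le C^kk!\,M^{-k^2/32}$.
\item The sets of size $q\ge2$ which avoid $0$ give $C^qq!\,M^{-q(q-1)/4}$.
\end{itemize}
By dominated convergence $\Delta'\to0$. Thus $\Delta\to16F(u)$, and proposition \ref{prop:crit} applies if $F(u)<1/20$.

Suppose only that $F(u)<1$. Sum out the singletons in the polynomial $\Xi$ of appendix \ref{app:mayer}. For $0\le t\le1$,
\[
\frac{\Xi(-tz)}{\prod_j(1-tz_j)}=\sum_{\substack{\text{families of disjoint}\\ \text{sets with }|P|\ge2}}\ \prod_P\frac{-tz_P}{\prod_{j\in P}(1-tz_j)}
\ \ge\ 1-\hat z_{\{0,1\}}-(1+\hat z_{\{0,1\}})(e^{\Delta'}-1).
\]
The lower bound tends to $1-F(u)>0$. At fixed large $M$, $\Xi(-tz)$ is therefore bounded below by a positive number independent of $t$ and $j_{\max}$. By lemma \ref{lem:mayer} the Mayer form converges. Theorem \ref{thm:shape} is proved.

\subsection{Divergence outside the half plane}

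By complex conjugation we may take $\theta>0$. Let $I$ be the set of modes $[m,m')$, with $2m\le m'\le\infty$, and let $Z_I$ be its partition function. This covers both $Z_0$ and $Z_\infty$. For $r>2m$ define $b>0$ and $\cN$ by
\[
\sum_{p\in I}\frac1{p(p+b)}=\frac1r,\qquad\cN=\frac{b^2}r.
\]
Keeping only the terms $p<2m$ shows that $b\ge r/2-2m$. So $b\ge r/4$ and $\cN\ge r/16$ when $r\ge8m$.

\begin{lemma}\label{lem:saddle}
Fix $\theta\in(\pi/2,3\pi/2)$. As $r/m\to\infty$, uniformly in $m$ and $m'$,
\[
\log|Z_I(re^{i\theta})|=\bigl(\tfrac12|\cos\theta|+o(1)\bigr)\,\cN.
\]
\end{lemma}

\begin{proof}
Put $\psi(y)=\cN^{-1}\sum_{p\in I}\bigl(by/p-\log(1+by/p)\bigr)$ for $|\arg y|<\pi$. The weights $\pi_p=r/(p(p+b))$ sum to $1$ over $I$. With $\alpha_p=p/(p+b)$,
\[
\psi'(y)-1=\sum_{p\in I}\pi_p\,\frac{\alpha_p(y-1)}{\alpha_p+(1-\alpha_p)y}.
\]
The sequence $\alpha_p$ increases, so its average $\bar\alpha=\sum\pi_p\alpha_p$ is at most the corresponding average over $[m,\infty)$:
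\[
\bar\alpha\le\frac{\sum_{p\ge m}(p+b)^{-2}}{\sum_{p\ge m}p^{-1}(p+b)^{-1}}\le\frac1{\log(1+b/m)}\longrightarrow0.
\]
Moreover $|\alpha_p+(1-\alpha_p)y|\ge\cos(\frac12\arg y)(\alpha_p+(1-\alpha_p)|y|)$. The last factor is at least $1$ for $|y|\ge1$, and at least $\sqrt{\alpha_p|y|}$ for $|y|\le1$. On closed subsectors of $|\arg y|<\pi$ we get $|\psi'(y)-1|\le C\sqrt{\bar\alpha}\,(|y|^{-1/2}+|y|)$. Therefore, uniformly on such subsectors,
\begin{equation}\label{psi}
\psi(y)=y+o(1)\,(1+|y|^2).
\end{equation}

Substitute $t=iby$ in \eqref{fourier} for $\theta=0$, and turn the two halves of the contour as $\theta$ increases. This gives the continuation
\begin{equation}\label{contour}
Z_I=\frac{e^{-i\theta/2}}i\sqrt{\frac\cN{2\pi}}\int e^{\cN H(y)}dy,\qquad H(y)=\tfrac12e^{-i\theta}y^2+\psi(y).
\end{equation}
The contour comes from infinity along a ray of argument $\gamma_-$ and leaves along a ray of argument $\gamma_+$. Any angles with $|\gamma_\pm|<\pi$ and $|2\gamma_\pm-\theta\mp\pi|<\pi/2$ are allowed.

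Choose $\gamma_+=\theta/3+\pi/2$. On this ray $\re y\le0$ and $\re(e^{-i\theta}y^2)=-\cos(\theta/3)|y|^2$. By \eqref{psi} its contribution is at most $e^{o(\cN)}$.

The limit phase $\frac12e^{-i\theta}y^2+y$ has a nondegenerate critical point at $-e^{i\theta}$, of argument $\theta-\pi$. This argument is an allowed value of $\gamma_-$. By Hurwitz's theorem $H$ has a critical point $y_*\to-e^{i\theta}$, and $H(y_*)\to-e^{i\theta}/2$. Take the incoming ray through $y_*$. Uniformly in $\tau\ge0$,
\[
H(\tau y_*)-H(y_*)=\bigl(\tfrac12e^{i\theta}+o(1)\bigr)(\tau-1)^2.
\]
For $|\tau-1|\ge1/2$ this follows from \eqref{psi}. For $|\tau-1|\le1/2$ it follows from Taylor's formula, since $H''\to e^{-i\theta}$ locally uniformly. As $\cos\theta<0$, dominated convergence shows that the contribution of this ray has modulus $(1+o(1))e^{\cN\re H(y_*)}$. Finally $\re H(y_*)\to\frac12|\cos\theta|$.
\end{proof}

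In particular $|Z_0|\ge2$, hence $z_0\ge1$, for $r\ge C(\theta)m$. By \eqref{nec} this proves theorem \ref{thm:div}(ii).

For part (iii), let $L=\sum_{p\in I_0}1/p$. The variable $\xi_0+L$ is a sum of independent exponential variables with distinct rates. So $\rho_0(x)=\sum_{p\in I_0}c_pe^{-px}$ for $x>-L$, with all $c_p\ne0$. In terms of the entire function $R(y)=\int_0^\infty e^{-yx-x^2/2}dx$,
\[
Z_0(\lambda)=\int_{-L}^0\rho_0(x)e^{-gx^2/2}dx+\frac1\lambda\sum_pc_pR(p/\lambda).
\]
This continues $Z_0$ to all $\lambda\ne0$. Since $R(y)+R(-y)=\sqrt{2\pi}\,e^{y^2/2}$,
\[
Z_0(\lambda)=Z_0(-\lambda)+\frac{\sqrt{2\pi}}\lambda\sum_pc_p\,e^{p^2/2g}.
\]
For $3\pi/2\le|\theta|\le2\pi$ we have $|\arg(-\lambda)|\le\pi/4$, so $|Z_0(-\lambda)|\le1$. The last sum does not tend to zero as $r\to0$. Indeed its highest term dominates if $\cos\theta>0$, and it is a nonzero periodic function of $1/r$ if $\cos\theta=0$. Thus $z_0$ is unbounded as $r\to0$. Theorem \ref{thm:div} is proved.

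\subsection{Borel summability and zeros}

We prove corollary \ref{cor}, so $m=1$. Its first assertion is theorem \ref{thm:conv}(i).

On any closed half disk $\re g\ge0$, $|g|\le r_0$, lemma \ref{lem:inf} gives $|Z_\infty|\ge c$ for some $c\in(0,1)$. By \eqref{mom}, $|Z_\infty^{(k)}|\le2^{-k}\E\xi_\infty^{2k}\le4^kk!^2$. The Fa\`a di Bruno formula, written as a sum over the $2^{k-1}$ compositions of $k$, gives $|(\log Z_\infty)^{(k)}|\le(8/c)^kk!^2$. The Taylor remainder of order $k$ is then at most $(8/c)^kk!\,|g|^k$. The Nevanlinna--Sokal theorem applies in the disk $\re(1/g)>1/r_0$, and these disks cover the open half plane.

Suppose now that $Z_\infty$ has finitely many zeros in $|\theta|<\theta_1$, where $\pi/2<\theta_1<\pi$. For large $r$ the functions
\[
U_r(\omega)=\cN(r)^{-1}\log|Z_\infty(r\omega)|
\]
are harmonic in $\Omega=\{\frac12<|\omega|<2,\ |\arg\omega|<\theta_1\}$. They are uniformly bounded above. To see this, write \eqref{contour} with $\omega$ in place of $e^{i\theta}$ and with $\gamma_\pm=\frac13\arg\omega\pm\frac\pi2$. By \eqref{psi} the real part of the phase is at most $C-c'|y|^2$, with $c'>0$.

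We have $U_r\le0$ for $\re\omega\ge0$. Also $U_r(1)\to0$, because $Z_\infty(r)\ge e^{-1/2}\,\mathbb P(|\xi_\infty|\le r^{-1/2})\ge c''r^{-1/2}$ while $\cN\ge r/16$. By Harnack's principle a subsequence of $U_r$ converges to a harmonic function on $\Omega$. The limit has a local maximum $0$ at $\omega=1$, so it vanishes identically. This contradicts lemma \ref{lem:saddle} at $\omega=e^{i\theta}$ with $\pi/2<\theta<\theta_1$, and the corollary is proved.

\section{Conclusion}

For this model the radius of convergence of the MLVE is now known in every direction up to constants. In the right half plane the limit is set by the second slice, because the series resums the first one at any coupling. The restriction to the half plane at large coupling comes from the model itself, whose partition function has zeros in every wider sector.

The constants are sharp only for the Mayer form at large $M$. For the unsummed series, theorem \ref{thm:shape} places the asymptotic threshold on the real axis between $M^{j_{\min}}/10$ and $3M^{j_{\min}}$, and we have not determined it. Theorem \ref{thm:conv}(i) contains the disk of \cite{GR} as soon as $M^{j_{\min}}\ge10^5$; we do not decide whether the series converges in that whole disk for the finitely many remaining pairs $(M,j_{\min})$.

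Proposition \ref{prop:crit} uses only the Fermionic structure of \eqref{mlve}, and may be useful for other models. The strong coupling estimates of subsection \ref{sec:bos}, in contrast, rely on the interaction being a function of a single real variable. We make no claim about strong coupling for $\phi^4_2$ or for tensor field theories.

\section*{Appendices}
\appendix

\section{The Mayer Expansion}\label{app:mayer}

For finite $\cS$ and variables $x_P$ indexed by the nonempty subsets of $\cS$, let $\Xi(x)$ be the sum of $\prod_Px_P$ over all families of pairwise disjoint subsets, the empty family included. The Taylor series of its logarithm is
\[
\log\Xi(x)=\sum_{k\ge1}\frac1{k!}\sum_{P_1,\dots,P_k}\varphi(P_1,\dots,P_k)\prod_ix_{P_i}.
\]
The Ursell coefficient $\varphi$ is the connected part of the indicator that the $P_i$ are pairwise disjoint, and $(-1)^{k-1}\varphi\ge0$ \cite{SS}. The link with the Fermionic edges is noted in \cite[appendix B]{GR}. The positivity criterion below is classical; see \cite{SS}, and \cite{JK} for recent developments.

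\begin{lemma}\label{lem:mayer}
For finite $\cS$, the Mayer form is absolutely summable if and only if $\Xi(-tz)>0$ for all $t\in[0,1]$. In that case the sum of the moduli of its terms is $-\log\Xi(-z)$, and its sum is a logarithm of $Z_\cS$.
\end{lemma}

\begin{proof}
Fix blocks with slice sets $P_1,\dots,P_k$. For a symmetric $k\times k$ matrix $y$ with unit diagonal, let $D(y)$ be the product over $j$ of the principal minors of $y$ on $\{i:j\in P_i\}$. The sum of \eqref{G} over $\cF_F$ is the sum of the spanning tree terms in the forest formula \cite{BK,AR1} for $D$. The function $D$ factorizes on block diagonal matrices, so this sum is the connected part of the value of $D$ at the matrix with all entries $1$. That value is the indicator that the $P_i$ are pairwise disjoint. Hence the sum equals $\varphi(P_1,\dots,P_k)$.

The Mayer form is therefore the series for $\log\Xi(x)$ at $x_P=\sum_\cT A(\cT)$, expanded over the trees $\cT$. The forest formula applied to $\int d\nu\prod_j(1+W_j)$ gives $Z_\cS=\Xi(x)$ at the same point.

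By the sign rule, the sum of the moduli is the Taylor series of $-\log\Xi(-tz)$ at $t=1$, and its coefficients are nonnegative. If it converges, $\Xi(-tz)$ is positive on $[0,1]$. Conversely, by Pringsheim's theorem a finite radius of convergence is a positive zero of $\Xi(-tz)$. If there is no zero in $[0,1]$, the radius exceeds $1$.
\end{proof}

\section{Log-concave Densities and Borel Sums}

A convolution of log-concave densities is log-concave, so $\rho_Q$ is log-concave. A log-concave probability density $\rho$ on $\mathbb R$ with mean zero and variance $v$ satisfies \cite[lemma 5.5]{LV}
\begin{equation}\label{LV}
\frac1{8\sqrt v}\le\rho(0)\le\sup\rho\le\frac1{\sqrt v}.
\end{equation}

The Nevanlinna--Sokal theorem \cite{Sok} is the following statement. Let $\Phi$ be analytic in the disk $\re(1/g)>1/r_0$. Assume that $|\Phi(g)-\sum_{l<k}a_lg^l|\le CK^kk!\,|g|^k$ there, for all $k$. Then $B(t)=\sum a_lt^l/l!$ converges near $0$ and continues analytically along the positive axis, and $\Phi(g)=g^{-1}\int_0^\infty e^{-t/g}B(t)\,dt$ in the disk.

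\end{document}
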